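\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Tr}{\mathcal T}
\newcommand{\DD}{\mathsf D}
\newcommand{\di}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\setlist[enumerate]{label=(\roman*),itemsep=1ex,topsep=1ex,leftmargin=6ex}

\begin{document}

\title[Complex interpolation at the endpoints]{Complex interpolation between $L^1$ and $W^{1,1}$, bounded fields and fractional variation}
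\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given $\alpha\in(0,1)$, we identify the complex interpolation spaces $[L^1(\R),W^{1,1}(\R)]_\alpha$ and $[C_b(\R),C^1_b(\R)]_\alpha$ in terms of traces of functions on the half-plane with integrable, respectively bounded, square function. The proof represents the dual space by bounded fields with bounded divergence, and corrects these fields via Schur's algorithm. Explicit examples show that, in every dimension, $[L^1,W^{1,1}]_\alpha$ is not comparable with the space $BV^\alpha$ of functions of bounded fractional variation, and is neither a Besov nor a Triebel--Lizorkin space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classical framework}

With a Banach couple $(X_0,X_1)$ and $\alpha\in(0,1)$, the complex method of Calder\'on~\cite{Calderon} associates a lower space $[X_0,X_1]_\alpha$ and an upper space $[X_0,X_1]^\alpha$. One of its first applications was the following description of the Bessel potential spaces $L^{\alpha,p}$, see~\cite[Th.~6.4.5]{BL}.

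\begin{theorem}[Complex interpolation for $1<p<+\infty$]
\label{res:classical}
If $\alpha\in(0,1)$ and $p\in(1,+\infty)$, then $[L^p(\R^n),W^{1,p}(\R^n)]_\alpha=L^{\alpha,p}(\R^n)$.
\end{theorem}

The proof rests on the $L^p$ boundedness of the Riesz transform and of the imaginary powers of $1-\Delta$, and both fail for $p=1$ and $p=+\infty$. At these exponents, the comparison with the real method~\cite[Th.~4.7.1]{BL} places the interpolation space between the Besov spaces $B^\alpha_{p,1}$ and $B^\alpha_{p,\infty}$. The comparison with the local Hardy and $BMO$ couples adds the inclusions
\[
F^\alpha_{1,2}\subset[L^1,W^{1,1}]_\alpha,
\qquad
[C_b,C^1_b]_\alpha\subset F^\alpha_{\infty,2},
\]
where $F^\alpha_{p,q}$ are the Triebel--Lizorkin spaces. To our knowledge, the problem of describing $[L^1,W^{1,1}]_\alpha$ and $[C_b,C_b^1]_\alpha$ has remained open, even for $n=1$. For endpoint couples of Sobolev spaces with two different exponents of integrability, which pose a different problem, we refer to~\cite{Milman,Curca}.

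\subsection{Fractional variation and divergence-measure fields}

A natural candidate for $p=1$ comes from the \emph{fractional gradient}
\begin{equation}
\label{eq:nabla}
\nabla^\alpha f(x)=\mu_{n,\alpha}\int_{\R^n}\frac{(f(y)-f(x))(y-x)}{|y-x|^{n+\alpha+1}}\di y,
\end{equation}
where $\mu_{n,\alpha}>0$ is chosen so that the symbol of $\nabla^\alpha$ is $i\xi|\xi|^{\alpha-1}$. Following Comi and Stefani~\cite{CS19}, we let $S^{\alpha,p}(\R^n)$ be the space of $f\in L^p$ with $\nabla^\alpha f\in L^p$ in the sense of distributions, and $BV^\alpha(\R^n)$ be the space of $f\in L^1$ such that $\nabla^\alpha f$ is a finite measure. We also set $\nabla^1=\nabla$, so that $S^{1,1}=W^{1,1}$. For recent work on these spaces, see~\cite{BGS,GS}.

Bru\`e, Calzi, Comi and Stefani~\cite{BCCS} proved that $S^{\alpha,p}=L^{\alpha,p}$ for $p\in(1,+\infty)$, and established interpolation inequalities between the Hardy space $H^1$ and $BV^\beta$. This raises the question whether the scales $S^{\alpha,1}$ and $BV^\alpha$ are produced by the complex method, or at least whether $[H^1,BV^\beta]_\theta\subset BV^{\theta\beta}$; compare with the discussion of complex interpolation in the introduction of~\cite{BCCS}.

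The objects dual to $BV^\alpha$ functions are bounded vector fields. In~\cite{CS23}, Comi and Stefani define the fractional divergence of such a field by duality. They show that a field whose divergence is under control keeps this property after multiplication by suitable bounded functions, and that the modified field can be used in a Gauss--Green formula. In this note, a similar pattern appears in the interpolation problem, and the fractional Leibniz rule is used in Lemma~\ref{res:local}.

\subsection{Main results}

The answer on the real line is given by the following spaces.

\begin{definition}[The space $\Tr^{\alpha,p}$]
\label{def:trace}
Let $\alpha\in(0,1)$ and $p\in[1,+\infty]$. For $U\in W^{1,1}_{\rm loc}(\R\times(0,+\infty))$, we set
\[
\mathcal G_\alpha U(x)=\left(\int_0^{+\infty}\big(|U(x,t)|^2+|\nabla U(x,t)|^2\big)\,t^{1-2\alpha}\di t\right)^{\frac12}.
\]
We write $f\in\Tr^{\alpha,p}(\R)$ if there exists $U$ such that $\mathcal G_\alpha U\in L^p(\R)$ and $U(x,t)\to f(x)$ as $t\to0^+$ for a.e.\ $x\in\R$. The norm of $f$ is the infimum of $\|\mathcal G_\alpha U\|_{L^p}$ among all such~$U$.
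\end{definition}

Here $\nabla U$ is the gradient in both variables, and $U$ is taken to be locally absolutely continuous on almost every vertical line. For $p\in(1,+\infty)$, Definition~\ref{def:trace} is a Littlewood--Paley description of $L^{\alpha,p}(\R)$. Our first main result says that, in this form, Theorem~\ref{res:classical} extends to both endpoints.

\begin{theorem}[Complex interpolation for $p=1$ and $p=+\infty$]
\label{res:main}
Let $\alpha\in(0,1)$. The following hold, with equivalent norms:
\begin{enumerate}
\item $[L^1(\R),W^{1,1}(\R)]_\alpha=[L^1(\R),BV(\R)]_\alpha=\Tr^{\alpha,1}(\R)$;
\item $[L^\infty(\R),W^{1,\infty}(\R)]^\alpha=\Tr^{\alpha,\infty}(\R)$;
\item $[C_b(\R),C^1_b(\R)]_\alpha=[L^\infty(\R),W^{1,\infty}(\R)]_\alpha$ is the closure of $C^1_b(\R)$ in $\Tr^{\alpha,\infty}(\R)$.
\end{enumerate}
\end{theorem}

As an application, the Besov index $1$ given by the abstract theory can be raised to~$2$, and no further.

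\begin{corollary}[Sharp Besov embedding]
\label{res:besov}
Let $\alpha\in(0,1)$ and $s\in[1,+\infty]$. Then $B^\alpha_{\infty,s}(\R)\subset[C_b(\R),C_b^1(\R)]_\alpha$ if and only if $s\le2$. Moreover, given a bounded sequence $(a_k)$, the function $\sum_{k\ge1}2^{-\alpha k}a_ke^{i2^kx}$ belongs to $[C_b(\R),C_b^1(\R)]_\alpha$ if and only if $\sum_k|a_k|^2<+\infty$.
\end{corollary}

Our second main result holds in all dimensions. It answers the above question on $BV^\alpha$ in the negative, and it shows that $\Tr^{\alpha,1}$ cannot be replaced by any space of the usual scales.

\begin{theorem}[Failure of the natural identifications]
\label{res:negative}
Let $n\ge1$, $\alpha,\theta\in(0,1)$ and $\beta\in(0,1]$. The following hold:
\begin{enumerate}
\item $S^{\alpha,1}(\R^n)\not\subset[L^1(\R^n),BV(\R^n)]_\alpha$;
\item $[H^1(\R^n),S^{\beta,1}(\R^n)]_\theta\not\subset BV^{\theta\beta}(\R^n)$;
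\item if $\sigma\in C^\infty(\R^n)$ and $\sigma(\xi)=\xi_1/|\xi|$ for $|\xi|\ge1$, then the Fourier multiplier $T_\sigma$ with symbol $\sigma$ is not bounded on $[L^1(\R^n),W^{1,1}(\R^n)]_\alpha$.
\end{enumerate}
\end{theorem}

By (i) and (ii), neither of the spaces $[L^1,W^{1,1}]_\alpha$ and $BV^\alpha$ contains the other. By~(iii), $[L^1,W^{1,1}]_\alpha$ is not a Besov or a Triebel--Lizorkin space, since $T_\sigma$ is bounded on those spaces, see~\cite[Th.~2.3.7]{Triebel}.

Let us describe the proof of Theorem~\ref{res:main} and its sources. In discrete form, $\Tr^{\alpha,p}$ is an instance of the $\ell^2$-interpolation method of Kunstmann~\cite{Kunstmann}, a relative of the Rademacher method of~\cite{KKW}; see also~\cite{LL}. The inclusion $\Tr^{\alpha,1}\subset[L^1,W^{1,1}]_\alpha$ is an elementary comparison between these methods and the complex one. The converse asks us to replace an $L^1$ norm on the unit circle by an $L^2$ norm, once for each space of the couple.

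For $L^1$, we use the fact that the coefficients of a polynomial can be predicted from the preceding ones, with errors whose $\ell^2$ norm is controlled by the $L^1$ norm of the polynomial. The predictor is a regularized minimizer, as is customary in sequential prediction~\cite{CBL}. For $W^{1,1}$, the argument resembles the pattern of~\cite{CS23}: we pass by duality to bounded fields with bounded divergence, modify them by a nonlinear map that preserves this class, and integrate by parts. The two steps rely on an identity of Rudin--Shapiro type and on Schur's algorithm~\cite{Schur}, which were used by Fournier~\cite{F74,F79} in connection with Paley's theorem on lacunary coefficients. Both steps remove a small error by iteration, as in the work of Bourgain and Brezis~\cite{BB}. They are then joined by the argument behind Wolff's reiteration theorem~\cite{Wolff}.

\begin{remark}[On the case $n\ge2$]
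Definition~\ref{def:trace} makes sense on $\R^n$, but we do not know whether Theorem~\ref{res:main} holds for $n\ge2$. The step that does not extend is Proposition~\ref{res:right}: for $n\ge2$, a Lipschitz function of divergence-measure fields need not be a divergence-measure field.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:proofs} is devoted to Theorem~\ref{res:main}. The two nonlinear constructions are in Sections~\ref{subsec:prediction} and~\ref{subsec:schur}, and they are combined in Section~\ref{subsec:proof_main}. Section~\ref{sec:examples} contains the examples that prove Corollary~\ref{res:besov} and Theorem~\ref{res:negative}.

\section{Proof of the interpolation theorem}
\label{sec:proofs}

\subsection{General notation}

Functions are complex-valued. The unit circle $\TT$ carries its normalized measure. We fix a number $\lambda\ge2$, to be chosen later. In this section, constants $C$ depend only on $\lambda$ and on the orders of smoothness involved.

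\subsubsection*{Sequences}

For a sequence $u=(u_k)_{k\in\Z}$ of complex numbers, we let
\[
|u|=\Big(\sum_k|u_k|^2\Big)^{\frac12},
\qquad
\Lambda u=(\lambda^{-k}u_k)_{k\in\Z},
\qquad
\Sigma_\alpha u=\sum_k\lambda^{-\alpha k}u_k.
\]
Sequences indexed by a subset of $\Z$ are extended by zero. If $u$ is finitely supported, we also let
\[
|u|_*=\int_\TT\Big|\sum_ku_kz^k\Big|\le|u|.
\]
Both norms are invariant under shifts of the index and under the modulations $u^\omega=(\omega^ku_k)_{k\in\Z}$, $\omega\in\TT$. We have
\begin{equation}
\label{eq:holder}
\Big|\sum_ku_k\widehat\Phi(k)\Big|\le|u|_*\,\|\Phi\|_{L^\infty(\TT)}.
\end{equation}
A map $\mathcal U$ between sets of sequences is \emph{$\Lambda$-Lipschitz with constant $L$} if $\mathcal U(0)=0$ and $|\Lambda(\mathcal U(u)-\mathcal U(v))|\le L\,|\Lambda(u-v)|$ for all $u,v$.

\subsubsection*{Sequences of functions}

For a sequence $u$ of functions on $\R$, we let $\|u\|_p$ be the $L^p$ norm of $x\mapsto|u(x)|$. If only finitely many $u_k$ are non-zero, we call $u$ \emph{finite} and we let $\|u\|_*=\int_\R|u(x)|_*\di x\le\|u\|_1$.

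We set $\DD=1+\frac{d}{dx}$ and $\DD^*=1-\frac d{dx}$. These are isomorphisms from $W^{1,p}(\R)$ onto $L^p(\R)$, and their inverses are convolutions with probability densities. Hence $\|\DD u\|_p$, $\|\DD^*u\|_p$ and $\|u\|_p+\|u'\|_p$ are comparable for sequences $u$ in $W^{1,p}(\R)$. For such sequences, we define
\[
J_p(u)=\|u\|_p+\|\DD\Lambda u\|_p.
\]

\subsubsection*{Complex interpolation}

We let $\mathcal F(X_0,X_1)$ be the space of bounded continuous maps $F\colon\{0\le\re\zeta\le1\}\to X_0+X_1$, holomorphic in the interior, such that $t\mapsto F(j+it)$ is bounded and continuous in $X_j$ for $j=0,1$. Its norm is $\max_j\sup_t\|F(j+it)\|_{X_j}$, and $[X_0,X_1]_\alpha$ is the space of values $F(\alpha)$ with the quotient norm. We use the following facts.
\begin{enumerate}[label=(I\arabic*)]
\item $X_0\cap X_1$ is dense in $[X_0,X_1]_\alpha$, and
\[
\|F(\alpha)\|_{[X_0,X_1]_\alpha}\le\Big(\int_\R\|F(it)\|_{X_0}\di\mu_0\Big)^{1-\alpha}\Big(\int_\R\|F(1+it)\|_{X_1}\di\mu_1\Big)^{\alpha}
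\]
for two probability measures $\mu_0,\mu_1$ with densities bounded by $Ce^{-\pi|t|}$, see~\cite[Th.~4.2.2 and Lem.~4.3.2]{BL}.
\item If $X_0\cap X_1$ is dense in $X_0$ and in $X_1$, then $[X_0,X_1]_\alpha^*=[X_0^*,X_1^*]^\alpha$, see~\cite[Th.~4.5.1]{BL}.
\item $[X_0,X_1]_\alpha$ is, isometrically, the closure of $X_0\cap X_1$ in $[X_0,X_1]^\alpha$, see~\cite{Bergh}.
\end{enumerate}

\subsection{Approximation and discretization}

We begin with two routine reductions.

\begin{lemma}[Approximation by smooth functions]
\label{res:smooth}
On $\R^n$, we have $[L^1,BV]_\alpha=[L^1,W^{1,1}]_\alpha$ and $[L^\infty,W^{1,\infty}]_\alpha=[C_b,C_b^1]_\alpha$ for all $\alpha\in(0,1)$.
\end{lemma}

\begin{proof}
In both cases, call $(X_0,X_1)$ the larger couple and $(Y_0,Y_1)$ the smaller one. Mollification $f\mapsto f_\eps$ is a contraction from $X_j$ to $Y_j$. If $f\in X_1$, then $f_\eps-f$ tends to zero in $X_0$ and is bounded in $X_1$. By (I1), $f_\eps\to f$ in $[X_0,X_1]_\alpha$, and also in $[Y_0,Y_1]_\alpha$ if $f\in Y_1$. Thus $Y_1$ is dense in both spaces, and for $f\in Y_1$ we have $\|f\|_{[Y_0,Y_1]_\alpha}=\lim_\eps\|f_\eps\|_{[Y_0,Y_1]_\alpha}\le\|f\|_{[X_0,X_1]_\alpha}$. The opposite inequality is clear.
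\end{proof}

If $J_p(u)<+\infty$, then $\|u_k\|_{L^p}\le\min\{1,\lambda^k\}J_p(u)$, so that the series $\Sigma_\alpha u$ converges absolutely in $L^p(\R)$. Therefore
\[
\|f\|_{\alpha,p}=\inf\{J_p(u):\Sigma_\alpha u=f\}
\]
is the norm of a Banach space lying between $W^{1,p}(\R)$ and $L^p(\R)$. Finite sequences are dense with respect to $J_1$, so $W^{1,1}(\R)$ is dense in this space for $p=1$.

\begin{lemma}[Discrete description of $\Tr^{\alpha,p}$]
\label{res:discrete}
For every $\lambda\ge2$, the above space is $\Tr^{\alpha,p}(\R)$, with equivalent norm.
\end{lemma}

\begin{proof}
Let $U$ be as in Definition~\ref{def:trace}. Let $U_k$ be the average of $U$ over $t\in I_k=(\lambda^{-k-1},\lambda^{-k})$ and set $u_k=\lambda^{\alpha k}(U_{k+1}-U_k)$. By the Cauchy--Schwarz inequality,
\[
|u_k|^2+\lambda^{-2k}\big(|u_k|^2+|u_k'|^2\big)\le C\int_{I_k\cup I_{k+1}}\big(|U|^2+|\nabla U|^2\big)\,t^{1-2\alpha}\di t,
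\]
so that $J_p(u)\le C\|\mathcal G_\alpha U\|_{L^p}$. Almost everywhere, $U_k\to f$ as $k\to+\infty$ and $|U_k|\le C\lambda^{(1-\alpha)k}\mathcal G_\alpha U\to0$ as $k\to-\infty$. Hence $\Sigma_\alpha u=f$.

Conversely, given $u$, set $U(\cdot,\lambda^{-k})=\sum_{j<k}\lambda^{-\alpha j}u_j$ and let $U$ be affine in $t$ on each~$I_k$. Then $U(\cdot,t)\to\Sigma_\alpha u$ a.e.\ as $t\to0^+$, $|\partial_tU|\le C\lambda^{(1-\alpha)k}|u_k|$ on $I_k$, and
\[
\lambda^{-(1-\alpha)k}\,U(\cdot,\lambda^{-k})=\sum_{j<k}\lambda^{-(1-\alpha)(k-j)}(\Lambda u)_j
\quad\text{in}\ W^{1,p}(\R).
\]
Since $\int_{I_k}t^{1-2\alpha}\di t\le C\lambda^{-2(1-\alpha)k}$, Young's inequality on $\Z$ gives $\mathcal G_\alpha U\le C(|u|+|\Lambda u|+|\Lambda u'|)$.
\end{proof}

\subsection{Gauss--Green formula and duality}

We now represent the functionals on $\Tr^{\alpha,1}(\R)$ by bounded fields with bounded divergence.

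\begin{lemma}[The dual of $\Tr^{\alpha,1}$]
\label{res:dual}
Let $\alpha\in(0,1)$ and $r=\lambda^{\alpha-1}$.
\begin{enumerate}
\item If $f\in\Tr^{1-\alpha,\infty}(\R)$ and $h\in W^{1,1}(\R)$, then $\big|\int_\R f\,\DD h\di x\big|\le C\,\|f\|_{1-\alpha,\infty}\,\|h\|_{\alpha,1}$.
\item Let $\ell$ be a linear functional on $\Tr^{\alpha,1}(\R)$ with $|\ell(h)|\le\|h\|_{\alpha,1}$. There exist two sequences $Y,V$ with $\|Y\|_\infty,\|V\|_\infty\le1$ such that
\begin{equation}
\label{eq:rep}
\lambda^{-\alpha k}\ell(h)=\int_\R Y_k\,h\di x+\lambda^{-k}\int_\R V_k\,\DD h\di x
\end{equation}
for all $k\in\Z$ and $h\in W^{1,1}(\R)$. The fields $c_k=V_k-rV_{k+1}$ belong to $W^{1,\infty}(\R)$ and satisfy $J_\infty(c)\le C$, and $\ell(h)=\int_\R(\Sigma_{1-\alpha}c)\,\DD h\di x$ for all $h\in W^{1,1}(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f=\Sigma_{1-\alpha}c$ and $h=\Sigma_\alpha u$. For each $j$, we have $\int c_j\,\DD h=\sum_k\lambda^{-\alpha k}\int u_k\,\DD^*c_j$. Integrating by parts again in the terms with $k\le j$, we get
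\[
\int_\R f\,\DD h=\sum_{k\le j}\lambda^{-(1-\alpha)(j-k)}\int_\R c_j\,(\DD\Lambda u)_k+\sum_{k>j}\lambda^{-\alpha(k-j)}\int_\R(\DD^*\Lambda c)_j\,u_k.
\]
By the Cauchy--Schwarz and Young inequalities, the two double series converge absolutely and are bounded by $CJ_\infty(c)J_1(u)$.

(ii) We have $|\ell(\Sigma_\alpha u)|\le\|u\|_1+\|\DD\Lambda u\|_1$ for all finite $u$. Hence~\eqref{eq:rep} follows from the Hahn--Banach Theorem in $L^1(\R;\ell^2)\oplus L^1(\R;\ell^2)$. Eliminating $\ell(h)$ between the equations of indices $k$ and $k+1$, we find
\[
\lambda^{-k}\,\DD^*c_k=\lambda^\alpha Y_{k+1}-Y_k
\]
in the sense of distributions. Thus $c_k\in W^{1,\infty}(\R)$ and $J_\infty(c)\le C$. Finally, we multiply~\eqref{eq:rep} by $\lambda^{\alpha k}$, note that $r^kV_k=\sum_{j\ge k}r^jc_j$, and let $k\to-\infty$.
\end{proof}

\subsection{Prediction of coefficients}
\label{subsec:prediction}

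We identify $\CC^k$ with the space of polynomials of degree less than $k$, with $\CC^0=\{0\}$. In particular, $|\Phi|$ denotes the Euclidean norm of the coefficients of a polynomial $\Phi$, while $|\Phi(z)|$ is the modulus of its value.

\begin{lemma}[Prediction]
\label{res:prediction}
There exist $68$-Lipschitz maps $\pi_k\colon\CC^k\to\CC$, $k\ge0$, with $\pi_k(0)=0$, such that
\[
\sum_{k=0}^{K-1}|g_k-\pi_k(g_0,\dots,g_{k-1})|^2\le34\,|g|_*^2
\quad\text{for all}\ K\ge1\ \text{and}\ g\in\CC^K.
\]
\end{lemma}

\begin{proof}
For a polynomial $\Phi$, we define
\[
\mathcal N(\Phi)=\inf\Big\{R>\|\Phi\|_{L^\infty(\TT)}:\int_\TT\log\Big(1-\frac{|\Phi(z)|^2}{R^2}\Big)\ge-1\Big\},
\qquad
Q(\Phi)=\mathcal N(\Phi)^2+|\Phi|^2.
\]
Being the gauge of a convex balanced set, $\mathcal N$ is a norm, and $\mathcal N(\Phi)\ge\|\Phi\|_{L^\infty(\TT)}$.

\smallskip
\textit{Step 1: adding a leading coefficient}. We claim that, for $\Phi\in\CC^k$ and $y\in\CC$, there exists $\Psi\in\CC^{k+1}$, with coefficient of $z^k$ equal to $y$, such that
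\begin{equation}
\label{eq:smooth}
Q(\Phi+\Psi)+Q(\Phi-\Psi)\le2\,Q(\Phi)+34\,|y|^2.
\end{equation}
We may assume $y\ne0$. Let $R^2=\mathcal N(\Phi)^2+|y|^2$. By the Fej\'er--Riesz Theorem, there is a polynomial $A$ of degree at most $k$, without zeros in the closed unit disc, such that $A(0)>0$ and $|A(z)|^2=R^2-|\Phi(z)|^2$ on $\TT$. Since $\log|A(z)|$ is harmonic and $R>\mathcal N(\Phi)$, we have $A(0)^2\ge R^2/e$. Hence $\delta=y/A(0)$ satisfies $|\delta|^2R^2\le e|y|^2$ and $|\delta|^2\le e$. For $z\in\TT$, we set
\[
\Psi(z)=\delta z^k\,\overline{A(z)},
\qquad
A_\pm(z)=A(z)\mp\delta z^k\,\overline{\Phi(z)}.
\]
These are polynomials, $\Psi$ has the required coefficient, and $A_\pm(0)=A(0)$ because $\Phi$ has degree less than $k$. Let $t=1+|\delta|^2$. Expanding the squares, the mixed terms cancel and we get
\[
|\Phi(z)\pm\Psi(z)|^2+|A_\pm(z)|^2=tR^2
\quad\text{on}\ \TT.
\]
Since $\log|A_\pm(z)|$ is subharmonic, it follows that
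\[
\int_\TT\log\Big(1-\frac{|\Phi(z)\pm\Psi(z)|^2}{tR^2}\Big)\ge\log\frac{A(0)^2}{tR^2}\ge-1-\log t\ge-t.
\]
By concavity, $\log(1-s/t)\ge\frac1t\log(1-s)$ for $s\in[0,1]$. Thus $\mathcal N(\Phi\pm\Psi)\le tR$, and
\[
\mathcal N(\Phi\pm\Psi)^2\le R^2+(2+e)e\,|y|^2\le\mathcal N(\Phi)^2+14\,|y|^2.
\]
As $|\Psi|^2\le|\delta|^2R^2\le3|y|^2$, the parallelogram law yields~\eqref{eq:smooth}.

\smallskip
\textit{Step 2: definition of $\pi_k$}. For $g\in\CC^k$, we let
\[
E_k(g)=\max_{\Phi\in\CC^k}\big\{2\re\langle g,\Phi\rangle-Q(\Phi)\big\}.
\]
Since $Q-|\cdot|^2$ is convex, the maximizer $\Phi[g]$ is unique and $1$-Lipschitz in $g$, and $E_k$ is a convex $C^1$ function with $\nabla E_k(g)=2\Phi[g]$. Since $|\langle g,\Phi\rangle|\le|g|_*\,\mathcal N(\Phi)$, we also have
\begin{equation}
\label{eq:E_bound}
0\le E_k(g)\le|g|_*^2.
\end{equation}
Let $v,w\in\CC$ and apply Step~1 to $\Phi=\Phi[g]$ and $y=(w-v)/34$. Testing $E_{k+1}(g,w)$ with $\Phi+\Psi$ and $E_{k+1}(g,v)$ with $\Phi-\Psi$, we obtain
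\begin{equation}
\label{eq:two_points}
E_{k+1}(g,w)+E_{k+1}(g,v)\ge2E_k(g)+\tfrac1{34}|w-v|^2.
\end{equation}
In particular, $E_{k+1}(g,\cdot)$ is coercive. Let $\pi_k(g)$ be a minimum point. There the gradient in the last variable vanishes, so the maximizer has degree less than $k$, and thus $E_{k+1}(g,\pi_k(g))=E_k(g)$. Now~\eqref{eq:two_points} gives
\begin{equation}
\label{eq:growth}
E_{k+1}(g,w)\ge E_k(g)+\tfrac1{34}|w-\pi_k(g)|^2
\quad\text{for all}\ w\in\CC.
\end{equation}
Hence the minimum point is unique, and $\pi_k(0)=0$. The inequality in the statement follows by summing~\eqref{eq:growth} over $k$ and using~\eqref{eq:E_bound}.

\smallskip
\textit{Step 3: Lipschitz continuity}. By convexity and~\eqref{eq:growth}, we have $|w-\pi_k(g)|\le34\,|\nabla_wE_{k+1}(g,w)|$ for all $w\in\CC$. We choose $w=\pi_k(h)$, so that $\nabla_wE_{k+1}(h,w)=0$. Since $\nabla E_{k+1}$ is $2$-Lipschitz, we conclude that $|\pi_k(h)-\pi_k(g)|\le68\,|g-h|$.
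\end{proof}

We can now weaken the first of the two norms in $J_1$.

\begin{proposition}[The estimate at $L^1$]
\label{res:left}
Let $\alpha\in(0,1)$ and $\lambda^{\alpha}\ge160$. For every finite sequence $g$ in $W^{1,1}(\R)$, it holds
\[
\|\Sigma_\alpha g\|_{\alpha,1}\le C\big(\|g\|_*+\|\DD\Lambda g\|_1\big).
\]
\end{proposition}

\begin{proof}
Let $I\subset\Z$ be a finite interval. We construct a map $\mathcal U\colon\CC^I\to\CC^I$ which is $\Lambda$-Lipschitz with constant $4$ and satisfies
\begin{equation}
\label{eq:U}
\Sigma_\alpha\mathcal U(g)=\Sigma_\alpha g,
\qquad
|\mathcal U(g)|\le12\,|g|_*
\quad\text{for all}\ g\in\CC^I.
\end{equation}
These properties are invariant under shifts, so we may take $I=\{0,\dots,K-1\}$. For $k\in I$, we set $P(g)_k=\pi_k(g_0,\dots,g_{k-1})$ and
\[
\mathcal E(g)_k=g_k-P(g)_k,
\qquad
\mathcal R(g)_k=\lambda^{-\alpha}P(g)_{k+1},
\]
with $P(g)_K=0$. Since $P(g)_0=0$, we have $\Sigma_\alpha g=\Sigma_\alpha\mathcal E(g)+\Sigma_\alpha\mathcal R(g)$. By Lemma~\ref{res:prediction},
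\[
|\mathcal E(g)|\le6\,|g|_*,
\qquad
|\mathcal R(g)|_*=\lambda^{-\alpha}|g-\mathcal E(g)|_*\le7\lambda^{-\alpha}|g|_*\le\tfrac12|g|_*,
\]
and
\[
\sum_{k\in I}\lambda^{-2k}|P(g)_{k+1}-P(h)_{k+1}|^2\le68^2\sum_{j\in I}|g_j-h_j|^2\sum_{k\ge j}\lambda^{-2k}\le80^2\,|\Lambda(g-h)|^2.
\]
So $\mathcal R$ and $\mathcal E$ are $\Lambda$-Lipschitz with constants $\frac12$ and $1+80/\lambda\le2$, respectively. The map $\mathcal U=\sum_{i\ge0}\mathcal E\circ\mathcal R^i$ has the required properties.

Now let $g$ be a sequence in $W^{1,1}(\R)$ supported in $I$, and set $u(x)=\mathcal U(g(x))$. Then $u_k\in W^{1,1}(\R)$, with $|\Lambda u|\le4|\Lambda g|$ and $|\Lambda u'|\le4|\Lambda g'|$ a.e. The conclusion follows from~\eqref{eq:U}.
\end{proof}

\subsection{Correction of bounded fields}
\label{subsec:schur}

To weaken the second norm in $J_1$, we need a map going from $\ell^2$ to $L^\infty(\TT)$.

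\begin{lemma}[Schur correction]
\label{res:schur}
Let $\lambda\ge160$, $r\in\left(0,\frac1{160}\right]$ and $k_0\in\Z$. There exists a map $\mathcal V$ from the closed unit ball of $\ell^2(\{k\ge k_0\})$ to $\ell^2(\{k\ge k_0\})$ which is $\Lambda$-Lipschitz with constant $4$ and satisfies
\[
\sum_{k\ge k_0}r^k\,\mathcal V(c)_k=\sum_{k\ge k_0}r^kc_k,
\qquad
\Big\|\sum_{k\ge k_0}\mathcal V(c)_k\,z^k\Big\|_{L^\infty(\TT)}\le8.
\]
\end{lemma}

\begin{proof}
We may take $k_0=0$.

\smallskip
\textit{Step 1: Schur's algorithm}. Let $|c|\le1$ and $\gamma=c/4$. For $|z|,|w|\le1$, we define
\[
m_k(z,w)=\frac{\gamma_k+zw}{1+\overline{\gamma_k}\,zw},
\qquad
\Theta_0(z,w)=w,
\qquad
\Theta_{k+1}(z,w)=\Theta_k(z,m_k(z,w)).
\]
These functions are holomorphic and bounded by $1$. Since $\partial_wm_k=z(1-|\gamma_k|^2)(1+\overline{\gamma_k}zw)^{-2}$, the chain rule gives
\[
\Theta_k(z,w)=\Theta_k(z,0)+\varrho_k\,z^kw+O(z^{k+1}),
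\qquad
\varrho_k=\prod_{j<k}(1-|\gamma_j|^2).
\]
By the Schwarz Lemma, we deduce that
\begin{equation}
\label{eq:schwarz}
|\Theta_k(z,w)-\Theta_k(z,0)|\le2|z|^k.
\end{equation}
As $\Theta_{k+1}(z,0)=\Theta_k(z,\gamma_k)$, the functions $\Theta_k(\cdot,0)$ converge in the open disc to a holomorphic function bounded by $1$. Its $k$-th Taylor coefficient is $\varrho_k\gamma_k+\tau_k$, where $\tau_k$ is the $k$-th Taylor coefficient of $\Theta_k(\cdot,0)$. Note that $\tau_k$ depends only on $\gamma_0,\dots,\gamma_{k-1}$, that $\tau_0=0$, and that $\tau=0$ if $c=0$. By Parseval's identity, $|\tau|\le1+|\gamma|\le\frac54$.

Let $j<k$ and $|z|=\frac12$. We can write $\Theta_k(z,0)=\Theta_j(z,m_j(z,w))$, where $|w|\le1$ and neither $w$ nor $\Theta_j$ depends on $\gamma_j$. Here $|m_j|\le\frac23$, and $m_j$ is $2$-Lipschitz in $\gamma_j$ on the disc $|\gamma_j|\le\frac14$. By~\eqref{eq:schwarz} and Cauchy's estimate, $\Theta_j(z,\cdot)$ is $6\cdot2^{-j}$-Lipschitz on the disc of radius $\frac23$. Cauchy's estimate on $|z|=\frac12$ now shows that
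\begin{equation}
\label{eq:tau}
4\,|\tau_k(c)-\tau_k(\tilde c)|\le12\sum_{j<k}2^{k-j}|c_j-\tilde c_j|.
\end{equation}
Moreover, directly from the definition,
\begin{equation}
\label{eq:rho}
0\le1-\varrho_k\le\tfrac1{16},
\qquad
|\varrho_k(c)-\varrho_k(\tilde c)|\le\tfrac18\sum_{j<k}|c_j-\tilde c_j|.
\end{equation}

\smallskip
\textit{Step 2: iteration}. For $k\ge0$, we set
\[
\mathcal E(c)_k=\varrho_kc_k+4\tau_k,
\qquad
\mathcal R(c)_k=(1-\varrho_k)c_k-4r\,\tau_{k+1}.
\]
Then $\sum_kr^kc_k=\sum_kr^k(\mathcal E(c)_k+\mathcal R(c)_k)$, the function $\sum_k\mathcal E(c)_kz^k$ is bounded by~$4$, and $|\mathcal R(c)|\le\frac1{16}+5r\le\frac12$. By~\eqref{eq:rho}, \eqref{eq:tau} and Young's inequality, the maps $c\mapsto((1-\varrho_k)c_k)_k$ and $c\mapsto(4\tau_{k+1})_k$ are $\Lambda$-Lipschitz with constants $\frac3{16}$ and $48$. Hence $\mathcal R$ and $\mathcal E$ are $\Lambda$-Lipschitz with constants
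\[
\tfrac3{16}+48r\le\tfrac12
\qquad\text{and}\qquad
1+\tfrac3{16}+\tfrac{48}\lambda\le2.
\]
So $2\mathcal R$ sends the unit ball into itself and is $\Lambda$-Lipschitz with constant $1$. We conclude by taking $\mathcal V=\sum_{i\ge0}2^{-i}\,\mathcal E\circ(2\mathcal R)^i$.
\end{proof}

\begin{proposition}[The estimate at $W^{1,1}$]
\label{res:right}
Let $\alpha\in(0,1)$ and $\lambda^{1-\alpha}\ge160$. For every finite sequence $g$ in $W^{1,1}(\R)$, it holds
\[
\|\Sigma_\alpha g\|_{\alpha,1}\le C\big(\|g\|_1+\|\DD\Lambda g\|_*\big).
\]
\end{proposition}

\begin{proof}
Let $g_k=0$ for $k<k_0$, and let $\ell,r,Y,V,c$ be as in Lemma~\ref{res:dual}(ii). It suffices to estimate $|\ell(\Sigma_\alpha g)|$. For the continuous representatives, $|c(x)|\le2$ for all $x\in\R$, and $x\mapsto\Lambda c(x)\in\ell^2$ is bounded by $C$ and $C$-Lipschitz. We define the corrected fields
\[
\varphi(x)=2\,\mathcal V\big(\tfrac12(c_k(x))_{k\ge k_0}\big),
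\qquad
\widetilde V_k=\sum_{j\ge k}r^{j-k}\varphi_j
\quad\text{for}\ k\in\Z.
\]
By Lemma~\ref{res:schur}, we have $\varphi_k\in W^{1,\infty}(\R)$ and $\|\DD^*\Lambda\varphi\|_\infty\le C$. For each $x$, the numbers $\widetilde V_k(x)$ are the Fourier coefficients of $(1-r\bar z)^{-1}\sum_k\varphi_k(x)z^k$, a function bounded by~$32$ on~$\TT$.

Recall that $V_k=\sum_{j\ge k}r^{j-k}c_j$ and that $\sum_{j\ge k_0}r^j(\varphi_j-c_j)=0$. Hence, for $k\ge k_0$,
\[
\lambda^{-k}(V_k-\widetilde V_k)=\lambda^{-k}\sum_{k_0\le j<k}r^{j-k}(\varphi_j-c_j)=\sum_{k_0\le j<k}\lambda^{-\alpha(k-j)}\big(\Lambda(\varphi-c)\big)_j.
\]
Thus $V_k-\widetilde V_k\in W^{1,\infty}(\R)$ and, by Young's inequality, the functions
\[
\widetilde Y_k=Y_k+\lambda^{-k}\,\DD^*(V_k-\widetilde V_k),
\quad k\ge k_0,
\]
satisfy $\|\widetilde Y\|_\infty\le C$. We apply~\eqref{eq:rep} with $h=g_k$, integrate by parts the term containing $V_k-\widetilde V_k$, and sum over $k$. This gives
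\[
\ell(\Sigma_\alpha g)=\int_\R\sum_k\widetilde Y_k\,g_k\di x+\int_\R\sum_k\widetilde V_k\,(\DD\Lambda g)_k\di x.
\]
By~\eqref{eq:holder}, the modulus of the right-hand side is at most $C\|g\|_1+32\|\DD\Lambda g\|_*$.
\end{proof}

\subsection{Proof of Theorem~\ref{res:main}}
\label{subsec:proof_main}

We first show that both norms in $J_1$ can be weakened at once.

\begin{theorem}[The estimate at both spaces]
\label{res:both}
Let $0<\alpha<\beta<1$ and $\min\{\lambda^\alpha,\lambda^{1-\beta}\}\ge160$. For every finite sequence $g$ in $W^{1,1}(\R)$, it holds
\[
\|\Sigma_\alpha g\|_{\alpha,1}\le C\big(\|g\|_*+\|\DD\Lambda g\|_*\big).
\]
\end{theorem}

\begin{proof}
Assume that $\|g\|_*+\|\DD\Lambda g\|_*=1$ and that $g$ is supported in an interval $I$ with $K$ elements. For $\gamma\in\{\alpha,\beta\}$, we let
\[
M_\gamma=\sup_{\omega\in\TT}\|\Sigma_\gamma g^\omega\|_{\gamma,1},
\]
so that $0<M_\gamma\le J_1(g)<+\infty$. We have to prove that $M_\alpha\le C$.

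\smallskip
\textit{Step 1: shifts}. Let $v$ be a finite sequence in $W^{1,1}(\R)$ and $l\in\Z$. We apply the definition of the norm and Propositions~\ref{res:left} and~\ref{res:right} to $(v_{k-l})_k$, and we get
\begin{align}
\label{eq:s0}
\|\Sigma_\gamma v\|_{\gamma,1}&\le\lambda^{\gamma l}\big(\|v\|_1+\lambda^{-l}\|\DD\Lambda v\|_1\big),\\
\label{eq:s1}
\|\Sigma_\alpha v\|_{\alpha,1}&\le C\lambda^{\alpha l}\big(\|v\|_*+\lambda^{-l}\|\DD\Lambda v\|_1\big),\\
\label{eq:s2}
\|\Sigma_\beta v\|_{\beta,1}&\le C\lambda^{\beta l}\big(\|v\|_1+\lambda^{-l}\|\DD\Lambda v\|_*\big).
\end{align}

\smallskip
\textit{Step 2: decomposition of $g$}. Fix $\gamma\in\{\alpha,\beta\}$. For each $K$-th root of unity $\omega$, choose a sequence $u(\omega)$ with $\Sigma_\gamma u(\omega)=\Sigma_\gamma g^\omega$ and $J_1(u(\omega))\le2M_\gamma$. For $m\in\Z$, we define a sequence $v^m$ supported in $I$ by
\[
v^m_k=\frac{\lambda^{-\gamma m}}K\sum_{\omega^K=1}\omega^{-k}\,u_{k+m}(\omega),
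\quad k\in I.
\]
Since $\lambda^{-\gamma k}g_k=\frac1K\sum_\omega\omega^{-k}\,\Sigma_\gamma g^\omega$ for $k\in I$, we have $g=\sum_mv^m$ in $L^1$. By the triangle inequality,
\begin{equation}
\label{eq:pieces}
\|v^m\|_1+\lambda^{-m}\|\DD\Lambda v^m\|_1\le2\lambda^{-\gamma m}M_\gamma.
\end{equation}
Given $l\in\Z$, let $g^-=\sum_{m\le l}v^m$, which converges in $W^{1,1}$, and $g^+=g-g^-=\sum_{m>l}v^m$. Both are finite sequences in $W^{1,1}(\R)$, and
\begin{equation}
\label{eq:split}
\|g^+\|_1+\lambda^{-l}\|\DD\Lambda g^-\|_1\le C\lambda^{-\gamma l}M_\gamma.
\end{equation}

\smallskip
\textit{Step 3: conclusion}. We first use Step~2 with $\gamma=\beta$. We estimate $\Sigma_\alpha g^+$ term by term via~\eqref{eq:s0} and~\eqref{eq:pieces}. We estimate $\Sigma_\alpha g^-$ via~\eqref{eq:s1} and~\eqref{eq:split}, noting that $\|g^-\|_*\le1+\|g^+\|_1$. We obtain
\[
\|\Sigma_\alpha g\|_{\alpha,1}\le2\sum_{m>l}\lambda^{(\alpha-\beta)m}M_\beta+C\lambda^{\alpha l}\big(1+\lambda^{-\beta l}M_\beta\big)\le C\lambda^{\alpha l}\big(1+\lambda^{-\beta l}M_\beta\big).
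\]
Next, we use Step~2 with $\gamma=\alpha$. We estimate $\Sigma_\beta g^-$ term by term, and $\Sigma_\beta g^+$ via~\eqref{eq:s2} and~\eqref{eq:split}, noting that $\|\DD\Lambda g^+\|_*\le1+\|\DD\Lambda g^-\|_1$. We obtain
\[
\|\Sigma_\beta g\|_{\beta,1}\le2\sum_{m\le l}\lambda^{(\beta-\alpha)m}M_\alpha+C\lambda^{\beta l}\big(\lambda^{-l}+\lambda^{-\alpha l}M_\alpha\big)\le C\lambda^{(\beta-1)l}\big(1+\lambda^{(1-\alpha)l}M_\alpha\big).
\]
Replacing $g$ with $g^\omega$ changes neither the normalization nor $M_\alpha$ and $M_\beta$. Hence the left-hand sides can be replaced with $M_\alpha$ and $M_\beta$. Optimizing in $l\in\Z$, we find
\[
M_\alpha\le CM_\beta^{\alpha/\beta},
\qquad
M_\beta\le CM_\alpha^{(1-\beta)/(1-\alpha)}.
\]
Both exponents are less than $1$ and $M_\alpha$ is finite, so $M_\alpha\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:main}]
Let $\beta=\frac{1+\alpha}2$, fix $\lambda$ as in Theorem~\ref{res:both}, and set $Z=[L^1(\R),W^{1,1}(\R)]_\alpha$.

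\smallskip
\textit{Step 1: $\Tr^{\alpha,1}(\R)\subset Z$}. For a finite sequence $u$ in $W^{1,1}(\R)$, the function $F(\zeta)=\sum_k\lambda^{-k\zeta}u_k$ has period $iT$, with $T=2\pi/\log\lambda$. The averages of $\|F(it)\|_{L^1}$ and $\|\DD F(1+it)\|_{L^1}$ over a period are $\|u\|_*$ and $\|\DD\Lambda u\|_*$. By (I1), we get $\|\Sigma_\alpha u\|_Z\le CJ_1(u)$, and the inclusion follows by density.

\smallskip
\textit{Step 2: $Z\subset\Tr^{\alpha,1}(\R)$}. Let $F\in\mathcal F(L^1,W^{1,1})$ have norm $1$. Following Cwikel~\cite{Cwikel}, we set
\[
G(\zeta)=\sum_{j\in\Z}\psi(\zeta-\alpha+ijT)\,F(\zeta+ijT),
\qquad
\psi(\zeta)=e^{\zeta^2}\,\frac{\lambda^\zeta-1}{\zeta\log\lambda}.
\]
Then $G\in\mathcal F(L^1,W^{1,1})$ has period $iT$ and norm at most $C$, and $G(\alpha)=F(\alpha)$. By Cauchy's Theorem, the coefficients
\[
g_k=\frac1T\int_0^T\lambda^{k(s+it)}\,G(s+it)\di t
\]
do not depend on $s\in[0,1]$, so they belong to $W^{1,1}(\R)$. By Fej\'er's Theorem and the maximum principle, the means $G_K(\zeta)=\sum_{|k|<K}\big(1-\frac{|k|}K\big)\lambda^{-k\zeta}g_k$ converge to $G$ in $\mathcal F(L^1,W^{1,1})$. Theorem~\ref{res:both}, applied to the coefficients of $G_K$ and of $G_K-G_{K'}$, shows that $(G_K(\alpha))_K$ is a Cauchy sequence in $\Tr^{\alpha,1}(\R)$ bounded by $C$. Thus $\|F(\alpha)\|_{\alpha,1}\le C$. Together with Lemma~\ref{res:smooth}, this proves~(i) for all $\alpha\in(0,1)$.

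\smallskip
\textit{Step 3: proof of (ii) and (iii)}. The pairing $\int_\R f\,\DD h\di x$ identifies $(W^{1,1})^*$ with $L^\infty$ and $(L^1)^*$ with $W^{1,\infty}$. By Lemma~\ref{res:dual}, it identifies $(\Tr^{1-\alpha,1})^*$ with $\Tr^{\alpha,\infty}$. Hence, by~(i) and~(I2),
\[
\Tr^{\alpha,\infty}=[W^{1,\infty},L^\infty]^{1-\alpha}=[L^\infty,W^{1,\infty}]^\alpha,
\]
which is~(ii). Point~(iii) follows from~(ii), (I3), Lemma~\ref{res:smooth} and the density in~(I1).
\end{proof}

\section{Examples}
\label{sec:examples}

From now on, we identify $\TT$ with $\R/2\pi\Z$, still with its normalized measure.

\subsection{Localization of periodic functions}

We fix a Schwartz function $\eta\ge0$ on $\R^n$ with integral $1$ and with Fourier transform supported in $\{|\xi|\le\frac12\}$. A function $P$ on $\TT$ is regarded as a function of the variable $x_1$ on $\R^n$. Then
\begin{equation}
\label{eq:mean}
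\int_{\R^n}\eta P\di x=\int_\TT P
\quad\text{for all}\ P\in C(\TT),
\end{equation}
as one checks on exponentials. For $\gamma\in[0,1]$, we let $\partial^\gamma$ be the operator on trigonometric polynomials given by $\partial^\gamma e^{i\nu x}=i\sgn(\nu)|\nu|^\gamma e^{i\nu x}$. It is invertible on polynomials with zero mean.

\begin{lemma}[Localization]
\label{res:local}
If $\gamma\in(0,1]$ and $P$ is a trigonometric polynomial, then
\[
\Big|\,\|\nabla^\gamma(\eta P)\|_{L^1(\R^n)}-\|\partial^\gamma P\|_{L^1(\TT)}\Big|\le C_{\eta,\gamma}\,\|P\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
We have $\nabla^\gamma P=(\partial^\gamma P)\,\mathrm e_1$. For $\gamma<1$, formula~\eqref{eq:nabla} gives the following form of the fractional Leibniz rule of~\cite{CS19,CS23}:
\[
\nabla^\gamma(\eta P)(x)=\eta(x)\nabla^\gamma P(x)+\mu_{n,\gamma}\int_{\R^n}P(y_1)\,\frac{(\eta(y)-\eta(x))(y-x)}{|y-x|^{n+\gamma+1}}\di y.
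\]
The last term has $L^1$ norm at most $\mu_{n,\gamma}[\eta]_{W^{\gamma,1}}\|P\|_{L^\infty}$. For $\gamma=1$, it is replaced by $P\,\nabla\eta$. We conclude by~\eqref{eq:mean}.
\end{proof}

\subsection{Lacunary series}

Let $q\ge2$ be an integer and $a\in\ell^2$. By Lemma~\ref{res:discrete} with $\lambda=q$, for $n=1$ and $\alpha\in(0,1)$ we have
\begin{equation}
\label{eq:lacunary}
\|f\|_{\Tr^{\alpha,\infty}}+\|\eta f\|_{\Tr^{\alpha,1}}\le C_{\alpha,q,\eta}\,|a|,
\quad\text{where}\ f(x)=\sum_{k\ge1}q^{-\alpha k}a_ke^{\pm iq^kx}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{res:besov}]
Let $f=\sum_{k\ge0}f_k$ be the Littlewood--Paley decomposition of $f\in B^\alpha_{\infty,2}(\R)$. By Bernstein's inequality and Lemma~\ref{res:discrete}, with $\lambda=2$ and $u_k=2^{\alpha k}f_k$, the series converges in $\Tr^{\alpha,\infty}(\R)$. Hence $f\in[C_b,C_b^1]_\alpha$ by Theorem~\ref{res:main}(iii).

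The function $f=\sum_k2^{-\alpha k}a_ke^{i2^kx}$ belongs to $B^\alpha_{\infty,s}(\R)$ exactly when $a\in\ell^s$. So it remains to show that $a\in\ell^2$ if $f\in\Tr^{\alpha,\infty}(\R)$. Let $h=\eta\sum_{k\le K}2^{(\alpha-1)k}\,\overline{a_k}\,e^{-i2^kx}$. By~\eqref{eq:mean},
\[
\int_\R f\,\DD h\di x=\sum_{k\le K}(2^{-k}-i)\,|a_k|^2.
\]
Lemma~\ref{res:dual}(i) and~\eqref{eq:lacunary} then give $\sum_{k\le K}|a_k|^2\le C\|f\|_{\Tr^{\alpha,\infty}}^2$ for all $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:negative}(i)]
Fix an integer $q$ with $q^\alpha\ge4$. Given $N\ge1$, let $P$ be the polynomial with zero mean such that
\[
\partial^\alpha P(x)=\prod_{k=1}^N\big(1+\cos(q^kx)\big)-1.
\]
Then $\|\partial^\alpha P\|_{L^1(\TT)}\le2$. Expanding the product, we see that $\|P\|_{L^\infty}\le\sum_{k\ge1}2^kq^{-\alpha k}\le1$ and $\widehat P(q^k)=q^{-\alpha k}/(2i)$. By Lemma~\ref{res:local}, $\eta P$ is bounded in $S^{\alpha,1}(\R^n)$ uniformly in~$N$.

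Let $h$ be the integral of $\eta P$ with respect to $x_2,\dots,x_n$, and let $f=\sum_{k=1}^Nq^{(\alpha-1)k}e^{-iq^kx}$. By~\eqref{eq:mean}, we have $\re\int_\R f\,\DD h\di x=N/2$. Hence Lemma~\ref{res:dual}(i), \eqref{eq:lacunary} and Theorem~\ref{res:main}(i) imply that
\[
\sqrt N\le C\,\|h\|_{[L^1(\R),BV(\R)]_\alpha}\le C\,\|\eta P\|_{[L^1(\R^n),BV(\R^n)]_\alpha}.
\]
The conclusion follows from the Closed Graph Theorem.
\end{proof}

\subsection{Functions with concentrated derivatives}

In the last example, $N$ functions oscillate at widely separated scales, but their derivatives are carried by one and the same weight. As a result, the derivatives add up like orthogonal functions, while the functions themselves do not.

\begin{proof}[Proof of Theorem~\ref{res:negative}(ii) and~(iii)]
For~(ii), we set $\gamma=\theta\beta$. For~(iii), we set $\beta=1$, $\theta=\alpha$ and $\gamma=0$. The constants $C$ below do not depend on $N$ or $q$.

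\smallskip
\textit{Step 1: the building blocks}. Let $\mathcal K=\sum_{\nu\ne0}|\nu|^{\gamma-\beta}e^{i\nu t}$, a real distribution on $\TT$. The Fourier coefficients of $\mathcal K''$ are not a polynomial in $\nu$, so its support contains a point $t_0\ne0$. Hence there are real smooth functions $\phi$ and $\psi$, supported in the interiors of two disjoint closed arcs $\Gamma\ni0$ and $\Gamma'\ni t_0$ respectively, such that
\[
\int_\TT\psi'\,\kappa=1,
\quad\text{where}\ \kappa=\mathcal K*\phi'.
\]
We choose a smooth $w\ge0$, supported in $\Gamma$ and positive on the support of $\phi$, with $\int_\TT w=1$. We also choose a smooth $\chi\colon\TT\to[0,1]$ with $\chi=1$ on $\Gamma$ and $\chi=0$ on~$\Gamma'$. For $t\in\TT^N$ and $1\le k\le N$, we set $W_k(t)=\prod_{j<k}w(t_j)$ and
\[
h_k(t)=\phi'(t_k)\prod_{j\ne k}w(t_j),
\qquad
d_k(t)=\kappa(t_k)\,W_k(t),
\qquad
\Psi_k(t)=\psi(t_k)\prod_{j<k}\chi(t_j).
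\]
The functions $(\phi'/w)(t_k)$ are bounded, and they are orthogonal with respect to the probability density $\prod_jw(t_j)$. Therefore
\begin{equation}
\label{eq:orth}
\Big\|\sum_k\omega_kh_k\Big\|_{L^1(\TT^N)}\le C\sqrt N
\quad\text{whenever}\ |\omega_k|\le1\ \text{for all}\ k.
\end{equation}
Since the functions $\Psi_k$ have disjoint supports, we have
\begin{equation}
\label{eq:disjoint}
\sum_k\big(|\Psi_k|+|\partial_{t_k}\Psi_k|\big)\le C.
\end{equation}
Finally, since $\kappa$ and $\psi'$ have zero mean and $\chi w=w$,
\begin{equation}
\label{eq:biorth}
\int_{\TT^N}d_k\,\partial_{t_l}\Psi_l=\delta_{kl}.
\end{equation}

\smallskip
\textit{Step 2: separation of scales}. For $h\in C^\infty(\TT^N)$ and an integer $q\ge16$, we let
\[
[h](x)=\sum_{|m|_\infty\le\sqrt q}\widehat h(m)\,e^{i\nu(m)x},
\qquad
\nu(m)=\sum_{j=1}^Nm_jq^j.
\]
If $m\ne0$ occurs in this sum and $m_j$ is its last non-zero entry, then
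\begin{equation}
\label{eq:freq}
\big|q^{-j}\nu(m)-m_j\big|\le\frac{\sqrt q}{q-1}\le\frac12.
\end{equation}
All limits below are taken as $q\to+\infty$ with $N$ fixed. Since $[h](x)-h(qx,\dots,q^Nx)\to0$ uniformly, and the curves $x\mapsto(qx,\dots,q^Nx)$ become equidistributed in $\TT^N$, we have
\begin{equation}
\label{eq:weyl}
\|[h]\|_{L^1(\TT)}\to\|h\|_{L^1(\TT^N)},
\qquad
\int_\TT[h]\,[\tilde h]\to\int_{\TT^N}h\,\tilde h.
\end{equation}
We write $o(1)$ for a polynomial whose Fourier coefficients tend to zero in $\ell^1$.

As $\widehat h_k(m)=0$ when $m_k=0$, we can define $u_k=q^{\beta k}(\partial^\beta)^{-1}[h_k]$. By~\eqref{eq:freq}, if $m_k\ne0$, then $|q^{-k}\nu(m)|\ge\frac12$. Moreover, $q^{-k}\nu(m)$ tends to $m_k$ if $m_j=0$ for all $j>k$, and to infinity otherwise. By dominated convergence, we deduce that
\begin{equation}
\label{eq:limits}
u_k=[\tilde\kappa(t_k)W_k]+o(1),
\qquad
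q^{-\gamma k}\,\partial^\gamma u_k=[d_k]+o(1),
\end{equation}
where $\tilde\kappa=(\partial^\beta)^{-1}\phi'\in C^\infty(\TT)$ has zero mean. In the same way,
\begin{equation}
\label{eq:limits2}
q^{-k}\,[\Psi_k]'=[\partial_{t_k}\Psi_k]+o(1).
\end{equation}

\smallskip
\textit{Step 3: upper bound}. Let $P_\zeta=\sum_{k=1}^Nq^{-\beta k\zeta}u_k$. We claim that
\begin{equation}
\label{eq:upper}
\limsup_q\|\eta P_\theta\|_{[H^1,S^{\beta,1}]_\theta}\le CN^{1-\frac\theta2}.
\end{equation}
Recall that $\|f\|_{H^1}\le C\|f\|_{L^1}$ if $\widehat f$ is supported in an annulus $\{R/4\le|\xi|\le2R\}$. This applies to $\eta\,e^{i\nu x_1}$ for all integers $\nu\ne0$. By~\eqref{eq:freq}, it also applies to $\eta\,e^{i\nu q^kx_1}[W_k]$ for $0<|\nu|\le\sqrt q$. By~\eqref{eq:mean} and~\eqref{eq:weyl}, the $L^1$ norm of the latter function tends to $1$. Summing the Fourier series of $\tilde\kappa$ and of the error in~\eqref{eq:limits}, both of which have zero mean, we get $\limsup_q\|\eta u_k\|_{H^1}\le C$. Hence
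\[
\limsup_q\,\sup_{s\in\R}\|\eta P_{is}\|_{H^1}\le CN.
\]
On the other hand, $\sup_s\|P_{1+is}\|_{L^\infty}\to0$ and $\partial^\beta P_{1+is}=\sum_kq^{-i\beta ks}[h_k]$. The first limit in~\eqref{eq:weyl} is uniform on bounded subsets of the span of $h_1,\dots,h_N$. Thus Lemma~\ref{res:local} and~\eqref{eq:orth} give
\[
\limsup_q\,\sup_{s\in\R}\|\eta P_{1+is}\|_{S^{\beta,1}}\le C\sqrt N,
\]
and~\eqref{eq:upper} follows from (I1).

\smallskip
\textit{Step 4: proof of (ii)}. By~\eqref{eq:limits}, $\|P_\theta\|_{L^\infty}\to0$ and $\partial^\gamma P_\theta=\sum_k[d_k]+o(1)$. We use Lemma~\ref{res:local} and~\eqref{eq:weyl}, and then test against the bounded function $\sum_l\partial_{t_l}\Psi_l$. By~\eqref{eq:disjoint} and~\eqref{eq:biorth}, we find
\[
\lim_q\|\nabla^\gamma(\eta P_\theta)\|_{L^1(\R^n)}=\Big\|\sum_kd_k\Big\|_{L^1(\TT^N)}\ge\frac NC.
\]
Since $N$ is arbitrary, (ii) follows from~\eqref{eq:upper} and the Closed Graph Theorem.

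\smallskip
\textit{Step 5: proof of (iii)}. Let $Q_\zeta=\sum_{l=1}^Nq^{(\zeta-1)l}[\Psi_l]$. By~\eqref{eq:disjoint} and~\eqref{eq:limits2}, for large $q$ the field $Q_\zeta\,\mathrm e_1$ is bounded by $C$ when $\re\zeta=1$, and its divergence $Q_\zeta'$ is bounded by $C$ when $\re\zeta=0$. Given $F\in\mathcal F(L^1,W^{1,1})$, we apply the Three Lines Theorem to
\[
\zeta\mapsto\int_{\R^n}F(\zeta)\,Q_\zeta'\di x=-\int_{\R^n}Q_\zeta\,\partial_{x_1}F(\zeta)\di x.
\]
It follows that
\begin{equation}
\label{eq:three}
\Big|\int_{\R^n}g\,Q_\alpha'\di x\Big|\le C\,\|g\|_{[L^1,W^{1,1}]_\alpha}
\quad\text{for all}\ g\in[L^1,W^{1,1}]_\alpha.
\end{equation}
We take $g=T_\sigma(\eta P_\alpha)$, which is a Schwartz function. Since $\sigma(\nu\mathrm e_1)=\sgn\nu$ for all integers $\nu\ne0$, the support property of $\widehat\eta$ gives
\[
i\int_{\R^n}g\,Q_\alpha'\di x=\int_\TT\partial^0P_\alpha\,Q_\alpha'=\sum_{k,l=1}^Nq^{-\alpha k+(\alpha-1)l}\int_\TT\partial^0u_k\,[\Psi_l]'.
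\]
The functions $\partial^0u_k$ and $[\Psi_l]$ are bounded uniformly in $q$, and their derivatives are $O(q^k)$ and $O(q^l)$, respectively. Integrating by parts when $k<l$, we see that the last integral is $O(q^{\min\{k,l\}})$. So the terms with $k\ne l$ tend to zero. Each term with $k=l$ tends to $1$, by~\eqref{eq:limits}, \eqref{eq:limits2}, \eqref{eq:weyl} and~\eqref{eq:biorth}. Thus~\eqref{eq:three} yields
\[
\liminf_q\|T_\sigma(\eta P_\alpha)\|_{[L^1,W^{1,1}]_\alpha}\ge\frac NC.
\]
Since $H^1\subset L^1$ and $N$ is arbitrary, comparison with~\eqref{eq:upper} proves~(iii).
\end{proof}

\end{document}
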